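\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\La}{\mathcal{L}_\alpha}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ct}{\mathcal{C}_c^\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\title{The nonnegative solutions of\\ critical growth-fragmentation equations}
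\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical growth-fragmentation equation is governed by an index of self-similarity $\alpha$ and a convex function $\kappa$. For $\alpha\neq0$, Bertoin and Watson gave sufficient conditions on $\kappa$ for the existence of global solutions and for the spontaneous generation of mass. We determine all the nonnegative solutions, with no assumption on their moments or growth. A non-zero global solution exists if and only if $\min_{\R}\kappa\le0$. In that case every solution is the sum of a minimal solution and a mixture of time-shifts of one self-similar solution. This gives a necessary and sufficient condition for uniqueness and proves a conjecture of Bertoin and Watson. When $\min_{\R}\kappa>0$, we find the exact lifetime of the solution started from a single particle.

\medskip\noindent
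\emph{Keywords:} growth-fragmentation equation; self-similar Markov process; L\'evy process; Widder's theorem; explosion.

\noindent
\emph{Mathematics Subject Classification:} 35Q92; 45K05, 60G18, 60G51.
\end{abstract}

\section{Introduction}

A growth-fragmentation equation governs the mean distribution of sizes in a population of particles which grow and divide independently. In the critical case, growth and division of a particle of size $x$ take place on the same time scale $x^{-\alpha}$. In the formulation of Bertoin and Watson \cite{BW}, the equation is
\begin{equation}\label{GF}
 \ip{\mu_t}{f}=\ip{\mu_0}{f}+\int_0^t\ip{\mu_s}{\La f}\,\dd s,\qquad f\in\Ct(0,\infty),
\end{equation}
where $\ip{\mu}{f}=\int f\,\dd\mu$ and
\[
 \La f(x)=x^\alpha\Bigl(ax^2f''(x)+bxf'(x)+\int_{[1/2,1)}\bigl(f(vx)+f((1-v)x)-f(x)+(1-v)xf'(x)\bigr)K(\dd v)\Bigr).
\]
Here $a\ge0$, $b\in\R$, and the dislocation measure $K\ne0$ satisfies $\int(1-v)^2K(\dd v)<\infty$.

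For $T\in(0,\infty]$, a \emph{solution on $[0,T)$} is a family $(\mu_t)_{0\le t<T}$ of nonnegative Radon measures on $(0,\infty)$ such that, for every test function $f$, the map $s\mapsto\ip{\mu_s}{\La f}$ is defined almost everywhere and locally integrable on $[0,T)$, and \eqref{GF} holds for all $t<T$. The solution is \emph{global} if $T=\infty$. Nothing else is assumed about $\mu_t$ near $0$ or $\infty$.

The behaviour of the equation depends on the convex function $\kappa\colon\R\to(-\infty,\infty]$,
\begin{equation}\label{kappa}
 \kappa(q)=aq^2+(b-a)q+\int_{[1/2,1)}\bigl(v^q+(1-v)^q-1+q(1-v)\bigr)K(\dd v).
\end{equation}
It will be important to allow negative values of $q$. Set $d=\lim_{q\to\infty}\kappa(q)/q$, so that $d=b+\int(1-v)K(\dd v)\le\infty$ if $a=0$, and $d=\infty$ if $a>0$. Throughout, we assume that
\[
 \alpha\ne0\qquad\text{and}\qquad d>0,
\]
as in \cite[\S4]{BW}. For the homogeneous case $\alpha=0$ see \cite{DE,BW}, and for the pure fragmentation case $d\le0$ see \cite{Haas}.

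Bertoin and Watson constructed a global solution started from $\delta_1$ when $\inf_{q\ge0}\kappa(q)<0$. Under the same hypothesis they found a non-zero solution started from $0$ if $\alpha<0$. They also found one for $\alpha>0$, provided $\kappa$ has two distinct nonnegative roots interior to its domain. They conjectured that for $\alpha<0$ their first solution is minimal \cite[\S4.1]{BW}, and asked when global solutions exist \cite[\S5]{BW}.

Much of the subsequent work concerns the associated particle systems. Bertoin and Stephenson \cite{BS} proved local explosion for a general class of them with $\kappa>0$ on $[0,\infty)$. Their mean intensity was related to self-similar Markov processes in \cite{BBCK}, and Curien, Hu and Qian \cite{CHQ} study their genealogy when $\min\kappa=0$. As noted in \cite{BW}, explosion of the particle system does not by itself exclude solutions of \eqref{GF}. For the equation, the closest work that we know is that of Escobedo \cite{Esc}. He treats a constant dislocation density with $d=1$ by explicit computation. When $\kappa>0$, he shows that nonnegative solutions do not exist for $\alpha<0$, and do not extend beyond time $1/\alpha$ for $0<\alpha<2$. These statements apply to solutions that satisfy certain moment conditions, and the general case is left open there.

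Our results are expressed through two conditions, in which $\kappa'$ denotes the right derivative.
\begin{itemize}
\item[(M)] $\min_{q\in\R}\kappa(q)\le0$.
\item[(C)] There exists $\omega_-\in\R$ with $\kappa(\omega_-)=0$ and $\kappa'(\omega_-)\in[-\infty,0]$.
\end{itemize}
The following is a summary of Theorems \ref{T:rep} and \ref{T:expl}.
\begin{itemize}
\item A non-zero global solution exists if and only if (M) holds.
\item Under (M), the solutions on $[0,T)$ are exactly the families
\[
 \mu_t=\mu_0P_t+\int_{[0,t)}\gamma_{t-s}\,m(\dd s).
\]
Here $(\mu_0P_t)$ is the minimal solution, $\gamma$ is one fixed self-similar solution started from $0$, and $m$ is an arbitrary Radon measure on $[0,T)$.
\item Under (M), the solution started from $\delta_1$ is unique if and only if $\alpha>0$ and (C) fails.
\item If (M) fails, and $\alpha<0$ or $d=\infty$, there is no non-zero solution on any time interval. If (M) fails, $\alpha>0$ and $d<\infty$, the solution started from $\delta_1$ is unique and its lifetime is exactly $1/(\alpha d)$.
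\end{itemize}

The second statement is of the same kind as Widder's theorem on positive temperatures \cite{W44}. Versions of that theorem for certain symmetric L\'evy operators are proved in \cite{GQSV} from heat kernel estimates. In our setting the kernel need not have a density, and we use instead the invariance of \eqref{GF} under time-shifts and dilations. These generate the affine group, whose positive harmonic functions were studied for random walks by \'Elie \cite{Elie}. The formula for $P_t$ comes from \cite{BW}. Unless $\alpha>0$ and $\kappa'(\omega_-)=0$, a non-zero $\gamma$ is a weighted self-similar entrance law of a type known from \cite{BY,CC,Riv}. Our main task is to show that there are no other solutions.

Section \ref{s:prelim} rewrites the equation in space-time by means of a L\'evy process. Section \ref{s:min} treats the minimal solution, Section \ref{s:malt} describes all solutions under (M), and Section \ref{s:expl} deals with the case where (M) fails.

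\section{L\'evy processes and the growth-fragmentation equation}\label{s:prelim}

The set $\dom\kappa=\{\kappa<\infty\}$ is a half-line containing $[2,\infty)$, on which $\kappa$ is continuous and strictly convex. Moreover $\kappa$ is lower semicontinuous on $\R$. It tends to $\infty$ at $+\infty$ because $d>0$, and at $-\infty$ because $K\neq0$, so its minimum is attained. Under (M), $\kappa$ has a largest root $\omega_+$, and $0\le\kappa'(\omega_+)<\infty$. Under (C), either $\omega_-<\omega_+$ and $\kappa'(\omega_+)>0$, or $\omega_-=\omega_+$ and $\kappa'(\omega_+)=0$.

Every test function is a difference of nonnegative ones. If $f\ge0$, then $\La f\ge0$ outside the support of $f$, so the negative part $(\La f)^-$ is bounded and has compact support. This has the following consequences.

\begin{lem}\label{L:mix}
\begin{enumerate}[(i)]
\item A solution on $[0,T)$ is vaguely continuous, and $\int_0^t\ip{\mu_s}{|\La f|}\,\dd s<\infty$ for all $t<T$ and $f\in\Ct(0,\infty)$.
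\item Let $\mu_t=\int\mu^i_t\,\pi(\dd i)$, where $(\mu^i)$ is a measurable family of solutions on $[0,T)$ and $\pi$ is $\sigma$-finite. If $\mu_0$ and $\int_0^t\mu_s\,\dd s$, $t<T$, are Radon measures, then $(\mu_t)$ is a solution.
\end{enumerate}
\end{lem}
\begin{proof}
Continuity is clear from \eqref{GF}. For $f\ge0$, it allows us to write the equation as
\[
 \ip{\mu_t}{f}+\int_0^t\ip{\mu_s}{(\La f)^-}\,\dd s=\ip{\mu_0}{f}+\int_0^t\ip{\mu_s}{(\La f)^+}\,\dd s,
\]
with a finite left-hand side. This gives (i). In (ii), the same identity holds for the mixture by Tonelli's theorem. Its left-hand side is finite for almost every $t<T$ and its right-hand side is nondecreasing, so both are finite for every $t<T$.
\end{proof}

Fix $\omega\in\dom\kappa$. As in \cite[\S3.1]{BW}, the function $\kappa(\omega+\cdot)-\kappa(\omega)$ is the Laplace exponent of a spectrally negative L\'evy process $\xi$ started from $0$; the sign of $\omega$ plays no role in this. The L\'evy measure $\Pi(\dd z)$ of $\xi$ is $\e^{\omega z}$ times the sum of the images of $K$ by $v\mapsto\ln v$ and $v\mapsto\ln(1-v)$. The paths of $\xi$ are not monotone, and if $d<\infty$ they have bounded variation and drift $d$. The laws obtained for different values of $\omega$ are Esscher transforms of one another. The generator $\A$ of $\xi$ satisfies
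\begin{equation}\label{conj}
 \La f(x)=x^{\omega+\alpha}\bigl(\A g+\kappa(\omega)g\bigr)(\ln x)\qquad\text{when } f(x)=x^\omega g(\ln x).
\end{equation}
For $\varepsilon>0$ we write $\A=\A_\varepsilon+J_\varepsilon$, where $J_\varepsilon g(y)=\int_{z\le-\varepsilon}g(y+z)\,\Pi(\dd z)$. By Taylor's formula,
\begin{equation}\label{local}
 |\A_\varepsilon g(y)|\le C_\varepsilon\max_{0\le j\le2}\,\sup_{|z|\le\varepsilon}|g^{(j)}(y+z)|.
\end{equation}

Let $I_s=\int_0^s\e^{-\alpha\xi_r}\,\dd r$. The \emph{space-time process} started from $(t,y)\in\R^2$, and its generator, are
\[
 Z_s=(t+\e^{-\alpha y}I_s,\;y+\xi_s),\qquad \D=\e^{-\alpha y}\partial_t+\A .
\]
Both $\D$ and $J_\varepsilon$ commute with composition by the maps
\[
 \Psi_{r,z}(t,y)=(r+\e^{-\alpha z}t,\;y+z),\qquad r,z\in\R.
\]
To a family $(\mu_t)_{0\le t<T}$ we attach two measures on $E_T=(-\infty,T)\times\R$:
\[
 \ip{\nu}{f}=\int_0^T\dd t\int\mu_t(\dd x)\,x^{\omega+\alpha}f(t,\ln x),\qquad
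 \ip{\nu_0}{f}=\int\mu_0(\dd x)\,x^\omega f(0,\ln x).
\]
We call $\nu$ the \emph{space-time measure} of the family. By vague continuity, a solution is determined by its space-time measure.

\begin{lem}\label{L:st}
If $(\mu_t)$ is a solution on $[0,T)$, then $\nu$ and $\nu J_\varepsilon$ are Radon measures on $E_T$, and
\begin{equation}\label{ST}
 \ip{\nu}{\D f+\kappa(\omega)f}=-\ip{\nu_0}{f},\qquad f\in\Ct(E_T).
\end{equation}
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{L:mix}(i), \eqref{conj} and \eqref{local}. It shows that both sides of \eqref{ST} are distributions on $E_T$. They agree on products $f_1(t)f_2(y)$, by \eqref{GF} and an integration by parts, and such products span a dense subspace.
\end{proof}

\section{The minimal solution}\label{s:min}

Let $S(t)=\inf\{s:I_s>t\}$ be Lamperti's time change. We define kernels $P_t$ on $(0,\infty)$ and $V$ on $\R^2$ by
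\begin{align*}
 P_tf(x)&=\E\bigl[\e^{\kappa(\omega)S-\omega\xi_S}f(x\e^{\xi_S});\,S<\infty\bigr],\qquad\text{where } S=S(tx^\alpha),\\
 Vf(t,y)&=\E\int_0^\infty\e^{\kappa(\omega)s}f(Z_s)\,\dd s .
\end{align*}
The Esscher transform at time $S$ shows that $P_t$ does not depend on $\omega$. When $\inf_{q\ge0}\kappa(q)<0$, the family $(\delta_1P_t)$ is the solution constructed in \cite[\S4]{BW}. The substitution $t=x^{-\alpha}I_s$ shows that the space-time measure of $(\mu_0P_t)$ is $\nu_0V$. We call a Radon measure $\mu_0$ \emph{admissible on $[0,T)$} if $\int_0^t\mu_0P_s\,\dd s$ is Radon for all $t<T$, that is, if $\nu_0V$ is Radon on $E_T$.

\begin{lem}\label{L:exist}
Let $x>0$. Under (M), $(\delta_xP_t)$ is a global solution. If $\alpha>0$ and $d<\infty$, it is a solution on $[0,x^{-\alpha}/(\alpha d))$ whether or not (M) holds.
\end{lem}
\begin{proof}
Take a test function $f\ge0$, let $g$ be as in \eqref{conj}, and put $y=\ln x$ and $S=S(tx^\alpha)$. Dynkin's formula gives
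\begin{equation}\label{dynkin}
 \E\bigl[\e^{\kappa(\omega)(S\wedge s)}g(y+\xi_{S\wedge s})\bigr]
 =g(y)+\E\int_0^{S\wedge s}\e^{\kappa(\omega)r}(\A g+\kappa(\omega)g)(y+\xi_r)\,\dd r.
\end{equation}
It suffices to let $s\to\infty$ and check that the left-hand side tends to $x^{-\omega}P_tf(x)$; then \eqref{conj} and a change of time yield \eqref{GF}.

If $\alpha>0$ and $d<\infty$, then $\xi_s\le ds$, so $I_s\ge(1-\e^{-\alpha ds})/(\alpha d)$. Thus $S$ is bounded when $t<x^{-\alpha}/(\alpha d)$, and we are done.

Under (M), take $\omega=\omega_+$. The time that $y+\xi$ spends in a compact set $B$ before $S$ is at most $t\sup_{z\in B}\e^{\alpha z}$. Hence $\E\int_0^S(\A g)^-(y+\xi_r)\,\dd r<\infty$, and we may pass to the limit on the right of \eqref{dynkin} by monotone convergence. For the same reason $s\mapsto\E[g(y+\xi_s);s<S]$ is integrable. It therefore tends to $0$ along some sequence $s_n\to\infty$, along which the left-hand side has the required limit.
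\end{proof}

The next result requires no hypothesis on $\kappa$. We use a convexity inequality of Kato's type to turn a resolvent into a test function.

\begin{prop}\label{P:min}
Every solution on $[0,T)$ satisfies $\nu\ge\nu_0V$ on $E_T$. In particular, $\mu_0$ is admissible on $[0,T)$.
\end{prop}
\begin{proof}
Fix $\lambda>\max(0,-\kappa(\omega))$, and let $U_\lambda$ be the resolvent of $Z$. Take $0\le f\in\Ct(E_T)$, vanishing for $t\ge t_1$ where $0<t_1<T$, and set
\[
 \psi(t,y)=U_\lambda f(t,y)=\E\int_0^\infty\e^{-\lambda s}f(t+\e^{-\alpha y}I_s,\,y+\xi_s)\,\dd s,\qquad t\ge-1.
\]
The integrand vanishes unless $\e^{-\alpha y}I_s\le t_1+1$. We may therefore differentiate under the integral, and $\psi$ is smooth with bounded derivatives. By It\^o's formula and the Markov property, $\D\psi=\lambda\psi-f$. Moreover $\psi$ vanishes for $t\ge t_1$, and tends to $0$ as $|y|\to\infty$, uniformly in $t$.

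Let $\Theta$ be a smooth convex function on $[0,\infty)$ which vanishes near $0$ and satisfies $\Theta'\le1$. On $\{t\ge-1/2\}$, the function $\Theta(\psi)$ coincides with an element of $\Ct(E_T)$. By convexity,
\[
 \D\Theta(\psi)\ge\Theta'(\psi)\,\D\psi=\Theta'(\psi)(\lambda\psi-f)\ge\lambda\Theta(\psi)-f .
\]
Thus \eqref{ST} gives $\ip{\nu_0}{\Theta(\psi)}+(\lambda+\kappa(\omega))\ip{\nu}{\Theta(\psi)}\le\ip{\nu}{f}$. Letting $\Theta$ increase to the identity, we obtain
\[
 \nu\ge\nu_0U_\lambda+(\lambda+\kappa(\omega))\,\nu U_\lambda\qquad\text{on }E_T.
\]
Since $Z$ cannot return to $E_T$ after leaving it, this inequality can be iterated. We conclude using $\sum_{n\ge0}(\lambda+\kappa(\omega))^nU_\lambda^{n+1}=V$.
\end{proof}

\section{The Malthusian case}\label{s:malt}

In this section we assume (M) and take $\omega=\omega_+$, so that $\kappa(\omega)=0$.

\subsection{Main results}

\begin{thm}\label{T:rep}
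Assume (M). There is a global solution $(\gamma_t)$, with $\gamma_0=0$, which has the following properties.
\begin{enumerate}[(i)]
\item It is non-zero if and only if $\alpha<0$ or (C) holds. In that case
\begin{equation}\label{ss}
 \ip{\gamma_t}{f}=t^{\omega_*/\alpha}\int f(t^{-1/\alpha}x)\,\gamma_1(\dd x),\qquad t>0,
\end{equation}
where $\omega_*=\omega_+$ if $\alpha<0$ and $\omega_*=\omega_-$ if $\alpha>0$.
\item For every $T\in(0,\infty]$, the solutions on $[0,T)$ are exactly the families
\begin{equation}\label{rep}
 \mu_t=\mu_0P_t+\int_{[0,t)}\gamma_{t-s}\,m(\dd s),\qquad 0\le t<T,
\end{equation}
where $\mu_0$ is admissible on $[0,T)$ and $m$ is a nonnegative Radon measure on $[0,T)$. If $\gamma$ is non-zero, then $m$ is determined by the solution.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections. For $\alpha<0$ it provides $\gamma$ with the normalisation $\int x^{\omega_+}\gamma_t(\dd x)=1$, $t>0$. We first draw some consequences, among them the conjecture of \cite[\S4.1]{BW}.

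\begin{cor}\label{C:uniq}
Assume (M).
\begin{enumerate}[(i)]
\item On any interval $[0,T)$, the family $(\delta_1P_t)$ is the smallest solution started from $\delta_1$. It is the only one if and only if $\alpha>0$ and (C) fails.
\item If $\alpha<0$, it is the only solution started from $\delta_1$ with $\int x^{\omega_+}\mu_t(\dd x)\le1$ for all $t$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Lemma \ref{L:exist} and Theorem \ref{T:rep}. If $\alpha<0$, then $I_\infty=\infty$ a.s., since $\xi$ does not drift to $-\infty$. Hence $P_t$ preserves the function $x^{\omega_+}$, and \eqref{rep} gives $\int x^{\omega_+}\mu_t(\dd x)=1+m([0,t))$.
\end{proof}

\begin{rem}
Uniqueness does occur. If $K(\dd v)=(1-v)^{-5/2}|\ln(1-v)|^{-2}\,\dd v$, then $d=\infty$ and $\dom\kappa=[3/2,\infty)$. For $b$ sufficiently negative we have $\kappa(3/2)<0$, so (M) holds and (C) fails.

Negative exponents cannot be omitted from (M). For $a=0$, $b=7/2$ and $K=\delta_{1/2}$, we have $\kappa(q)=4q+2^{1-q}-1$. Then $\inf_{q\ge0}\kappa(q)=1$, but $\kappa(-1)=-1$, and global solutions exist.
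\end{rem}

\subsection{Solutions started from zero}

Let $\Nn_T$ be the set of Radon measures $\nu$ on $E_T$, carried by $\{t\ge0\}$, such that $\nu J_\varepsilon$ is Radon for all $\varepsilon>0$ and $\ip{\nu}{\D f}=0$ for all $f\in\Ct(E_T)$. By Lemma \ref{L:st}, it contains the space-time measure of every solution started from $0$.

We study $\Nn_T$ by reversing time. Under $\P_y$, let $\eta$ have the law of $y-\xi$, and put
\begin{gather*}
 A_s=\int_0^s\e^{-\alpha\eta_r}\,\dd r,\qquad \hat S(t)=\inf\{s:A_s>t\},\\
 \tau_z=\inf\{s\ge0:\eta_s\le z\},\qquad \sigma_z=\inf\{s\ge0:\eta_s>z\}.
\end{gather*}
The process $\eta$ has no negative jumps and its mean velocity is $-\kappa'(\omega_+)\le0$. Therefore $\tau_z<\infty$ and $\eta_{\tau_z}=z$, $\P_y$-a.s., for all $z\le y$. The generator of $\hat Z_s=(t-A_s,\eta_s)$ is the formal adjoint of $\D$, namely $\hat\D=-\e^{-\alpha y}\partial_t+\hat\A$. Here $\hat\A=\hat\A_\varepsilon+\hat J_\varepsilon$ is the generator of $\eta$, and $\hat\A_\varepsilon$ also satisfies \eqref{local}.

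Let $\nu\in\Nn_T$ and $0<t_0<T$. Choose $\varepsilon>0$ so small that
\[
 \e^{2|\alpha|\varepsilon'}(t_0+3\varepsilon')<T,\qquad\text{where }\varepsilon'=2\varepsilon+t_0(\e^{|\alpha|\varepsilon}-1),
\]
and let $\varphi$ be a smooth probability density with compact support in $(0,\varepsilon)\times(-\varepsilon,\varepsilon)$. The average of the images of $\nu$ by $\Psi_{r,z}$, with respect to $\varphi(r,z)\,\dd r\,\dd z$, has the density
\begin{equation}\label{reg}
 u(t,y)=\int\varphi\bigl(t-\e^{-\alpha(y-y')}t',\,y-y'\bigr)\,\nu(\dd t',\dd y').
\end{equation}
We call $u$ a \emph{regularisation} of $\nu$. It is smooth on $E_{t_0+\varepsilon'}$ and vanishes for $t\le0$. As $\varepsilon\to0$, the measure $u\,\dd t\,\dd y$ converges vaguely to $\nu$ on $E_{t_0}$. The function $\hat J_\varepsilon u$ is given by \eqref{reg} with $\nu J_\varepsilon$ in place of $\nu$, so it is also smooth. Since $\D$ commutes with the maps $\Psi_{r,z}$, we have $\hat\D u=0$ in the sense of distributions, and hence pointwise.

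The next lemma says that no mass can enter from the boundary at which the rate $x^\alpha$ vanishes. It is what allows us to dispense with growth conditions.

\begin{lem}\label{L:slow}
Let $u$ be a regularisation. Let $\rho$ be a stopping time such that $\alpha\eta_s\le M$ for all $s<\rho$, where $M$ is a constant. Then
\begin{equation}\label{mean}
 u(t,y)=\E_y\bigl[u(t-A_\rho,\eta_\rho);\,\rho<\infty\bigr],\qquad t\le t_0,\ y\in\R.
\end{equation}
\end{lem}
\begin{proof}
We may suppose that $t>0$. Define $\tilde u$ by \eqref{reg}, with $\varphi$ replaced by a smooth function $\tilde\varphi\ge0$ which equals $1$ on $[-\varepsilon',\varepsilon']^2$ and is supported in $(-2\varepsilon',2\varepsilon')^2$. As above, $\tilde u$ and $\hat J_\varepsilon\tilde u$ are smooth and $\hat\D\tilde u=0$. By It\^o's formula, $\tilde u(\hat Z)$ is a nonnegative local martingale, and so a supermartingale. Consequently
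\begin{equation}\label{dom}
 \E_y\int_0^{\hat S(t)}\e^{-\alpha\eta_s}\tilde u(\hat Z_s)\,\dd s
 =\int_0^t\E_y\bigl[\tilde u(\hat Z_{\hat S(r)});\,\hat S(r)<\infty\bigr]\,\dd r\le t\,\tilde u(t,y)<\infty.
\end{equation}

We claim that there is a constant $C$ such that, for all $0\le t\le t_0$ and $y\in\R$,
\begin{equation}\label{deriv}
 |\partial_tu(t,y)|+\max_{0\le j\le2}\,\sup_{|z|\le\varepsilon}|\partial_y^ju(t,y+z)|\le C\tilde u(t,y).
\end{equation}
Indeed, suppose that $(t',y')$ contributes to \eqref{reg}, or to one of its derivatives, at the point $(t,y+z)$. Then $|y-y'|\le2\varepsilon$, and $t''=\e^{-\alpha(y+z-y')}t'$ satisfies $0\le t''\le t_0$ and $|t-t''|\le\varepsilon$. The derivatives of the integrand are sums of derivatives of $\varphi$ multiplied by polynomials in $t''$, so they are uniformly bounded. Also $|t-\e^{-\alpha(y-y')}t'|\le\varepsilon'$, so the integrand defining $\tilde u(t,y)$ equals $1$ at $(t',y')$. This proves \eqref{deriv}.

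The equation now controls the large jumps. On the set $\{0\le t\le t_0,\ \alpha y\le M\}$,
\[
 0\le\hat J_\varepsilon u=\e^{-\alpha y}\partial_tu-\hat\A_\varepsilon u\le C'\e^{-\alpha y}\tilde u .
\]
Let $\chi_n(y)=\chi(y/n)$, where $\chi\in\Ct(\R)$, $0\le\chi\le1$ and $\chi=1$ near $0$. The functions $\hat\D(\chi_nu)$ converge pointwise to $\hat\D u=0$. By \eqref{local}, \eqref{deriv} and the last display, they are bounded on the same set by $C''\e^{-\alpha y}\tilde u$, uniformly in $n$.

The stopping time $\rho'=\rho\wedge\hat S(t)$ is at most $t\e^M$, and Dynkin's formula gives
\[
 \E_y\bigl[(\chi_nu)(\hat Z_{\rho'})\bigr]=\chi_n(y)u(t,y)+\E_y\int_0^{\rho'}\hat\D(\chi_nu)(\hat Z_s)\,\dd s.
\]
By \eqref{dom} and dominated convergence, the last term tends to $0$. Thus $u(t,y)=\E_y[u(\hat Z_{\rho'})]$. This is \eqref{mean}, because $u$ vanishes at nonpositive times.
\end{proof}

If $\gamma$ is a global solution started from $0$, we write $\nu^\gamma$ for its space-time measure. Convolutions below are always in the time variable. For a Radon measure $m$ on $[0,T)$, the measure $m*\nu^\gamma$ is Radon on $E_T$. It is the space-time measure of $\int_{[0,t)}\gamma_{t-s}\,m(\dd s)$, which is a solution by Lemma \ref{L:mix}(ii).

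\begin{lem}\label{L:closed}
Suppose that $\gamma$ is non-zero and satisfies \eqref{ss}. Then the map $m\mapsto m*\nu^\gamma$ is injective, and its range is closed under vague convergence on $E_T$.
\end{lem}
\begin{proof}
By \eqref{ss}, for every $\delta>0$ there is a compact set $B$ with $\nu^\gamma([0,\delta]\times B)>0$. If $t+\delta<T$, then
\[
 (m*\nu^\gamma)([0,t+\delta]\times B)\ge m([0,t])\,\nu^\gamma([0,\delta]\times B).
\]
Hence, if $m_n*\nu^\gamma$ converges vaguely, a subsequence of $(m_n)$ converges vaguely on $[0,T)$ to some $m$. For $f\in\mathcal C_c(E_T)$, the function $s\mapsto\ip{\nu^\gamma}{f(s+\cdot,\cdot)}$ is continuous with compact support in $[0,T)$. So the limit of $m_n*\nu^\gamma$ is $m*\nu^\gamma$.

Titchmarsh's theorem \cite{Tit} states that if $F,G$ are integrable on $[0,t]$ and $F*G=0$ a.e.\ on $[0,t]$, then $F=0$ a.e.\ on $[0,t_1]$ and $G=0$ a.e.\ on $[0,t_2]$ for some $t_1+t_2\ge t$. If $m*\nu^\gamma=m'*\nu^\gamma$, it applies for every $t<T$ to $F(s)=(m-m')([0,s])$ and $G(s)=\ip{\gamma_s}{f}$. Given $\delta>0$, we can choose $f$ so that the continuous function $G$ is not identically zero on $[0,\delta]$. It follows that $m=m'$.
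\end{proof}

We can now reduce Theorem \ref{T:rep} to the following statement.

\begin{prop}\label{P:key}
There is a global solution $\gamma$ started from $0$ which satisfies Theorem \ref{T:rep}(i), and such that for every regularisation $u$ of an element of $\Nn_T$, there is a Radon measure $m$ on $[0,t_0)$ with $u\,\dd t\,\dd y=m*\nu^\gamma$ on $E_{t_0}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:rep}, given Proposition \ref{P:key}]
The families \eqref{rep} are solutions, by Lemmas \ref{L:mix}(ii) and \ref{L:exist}. Conversely, let $(\mu_t)$ be a solution. By Proposition \ref{P:min}, $\mu_0$ is admissible, so $(\mu_0P_t)$ is a solution. The same proposition and vague continuity give $\mu_t\ge\mu_0P_t$ for all $t<T$. The difference is then a solution started from $0$; let $\nu\in\Nn_T$ be its space-time measure.

If $\gamma=0$, all regularisations of $\nu$ vanish, and so does $\nu$. Otherwise, we let $\varepsilon\to0$ and use Lemma \ref{L:closed} to get $\nu=m*\nu^\gamma$ on $E_{t_0}$ for a unique measure $m$ on $[0,t_0)$. By uniqueness, these measures are consistent as $t_0$ increases to $T$.
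\end{proof}

\subsection{The case \texorpdfstring{$\alpha<0$}{alpha < 0}}

Here mass enters from $0$. Since growth is continuous, it has to pass through every small size, and this will identify it.

\begin{proof}[Proof of Proposition \ref{P:key} for $\alpha<0$]
We first construct $\gamma$. The self-similar Markov process $X_t=x\exp(\xi_{S(tx^\alpha)})$ has infinite lifetime, and $P_tf(x)=x^{\omega_+}\E[X_t^{-\omega_+}f(X_t)]$. Starting such processes from $0$ is classical \cite{BY,CC}. We give the short argument available here, which covers the case $\kappa'(\omega_+)=0$.

The process $X$ reaches every level $\e^z>x$, and does so continuously. Since $\e^{-\alpha\xi_s}-\kappa(\omega_+-\alpha)I_s$ is a martingale, the mean time needed is at most $\e^{|\alpha|z}/\kappa(\omega_+-\alpha)$. For each $k\in\mathbb Z$, take an independent copy of $X$ started from $\e^k$ and stopped on reaching $\e^{k+1}$. The pieces with $k<0$ have finite total duration, so we can concatenate all the pieces into a process $(\X_t)_{t>0}$ with values in $(0,\infty)$.

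Let $\zeta_z$ be the first passage time of $\X$ at $\e^z$. By the strong Markov property, $\X_{\zeta_z+\cdot}$ is independent of $\zeta_z$ and has the law of $X$ started from $\e^z$. As $z\to-\infty$ we have $\zeta_z\downarrow0$, so $\X_t$ is the limit in law of $X_t$ as $x\to0$. By scaling, $\X_t$ has the law of $t^{-1/\alpha}\X_1$. We set
\[
 \gamma_t(\dd x)=x^{-\omega_+}\,\P(\X_t\in\dd x),\qquad t>0,
\]
which satisfies \eqref{ss}. If a test function $f\ge0$ vanishes on $(0,\e^z]$, then so does $\La f$, and
\[
 \ip{\gamma_t}{f}=\e^{-\omega_+z}\,\E\bigl[P_{t-\zeta_z}f(\e^z);\,\zeta_z\le t\bigr],
\]
with the same formula for $\La f$. Since $f(\e^z)=0$, Lemma \ref{L:exist} shows that $\gamma$ is a solution started from $0$.

Let $\Gamma(\dd s)=|\alpha|\,s\,\P(\X_1^\alpha\in\dd s)$, and let $\Gamma_y$ be the image of $\Gamma$ by $s\mapsto\e^{-\alpha y}s$. The substitution $t=\e^{-\alpha y}\X_1^\alpha$ gives
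\[
 \nu^\gamma(\dd t,\dd y)=\Gamma_y(\dd t)\,\dd y .
\]
For $z<y$, let $p_{y,z}$ be the law of $A_{\tau_z}$ under $\P_y$. Lemma \ref{L:slow} with $\rho=\tau_z$ shows that every regularisation satisfies
\begin{equation}\label{conv}
 u(\cdot,y)=p_{y,z}*u(\cdot,z)\qquad\text{on }(-\infty,t_0].
\end{equation}
The measure $\nu^\gamma\in\Nn_\infty$ is invariant under the maps $\Psi_{0,z}$. Its regularisations are therefore the functions $(\varphi_1*\Gamma_y)(t)$, where $\varphi_1$ is the first marginal of $\varphi$. Applying \eqref{conv} to them and letting $\varepsilon\to0$, and then $t_0\to\infty$, we find that $\Gamma_y=p_{y,z}*\Gamma_z$. Combined with \eqref{conv} for a general regularisation $u$, this yields
\begin{equation}\label{commute}
 \Gamma_y*u(\cdot,z)=\Gamma_z*u(\cdot,y),\qquad z<y.
\end{equation}

Put $F(s)=\Gamma([0,s])$, which is positive for large $s$. The identity $\Gamma_0=p_{0,-1}*\Gamma_{-1}$ implies
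\[
 F(s)\ge p_{0,-1}\bigl([0,(1-\e^{-|\alpha|/2})s]\bigr)\,F(\e^{|\alpha|/2}s).
\]
The first factor tends to $1$ as $s\to\infty$. Since $F$ is nondecreasing, it is slowly varying at infinity. Thus, for every $s>0$,
\[
 \frac{\Gamma_z([0,s])}{F(\e^{\alpha z})}=\frac{F(s\e^{\alpha z})}{F(\e^{\alpha z})}\longrightarrow1\qquad\text{as }z\to-\infty,
\]
which means that $\Gamma_z/F(\e^{\alpha z})$ converges vaguely to $\delta_0$.

Finally let $m_z(\dd t)=u(t,z)\,\dd t/F(\e^{\alpha z})$. By \eqref{commute}, the density of $m_z*\nu^\gamma$ converges to $u$ locally uniformly on $E_{t_0}$ as $z\to-\infty$. Lemma \ref{L:closed} completes the proof.
\end{proof}

\subsection{The case \texorpdfstring{$\alpha>0$}{alpha > 0}}

Now mass can only enter from $\infty$, and it may skip any given size by a jump. We shall show that for large $y$ a solution is close to a harmonic function of $\eta$, and we begin by finding these functions. Under (C), put $\theta=\omega_+-\omega_-$ and
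\[
 h(y)=\e^{\theta y}\quad\text{if }\theta>0,\qquad h(y)=y\quad\text{if }\theta=0.
\]
In both cases $h(\eta)$ is a martingale. We call a Borel function $H\colon[R,\infty)\to[0,\infty)$ \emph{harmonic} if $H(y)=\E_y[H(\eta_{\tau_z\wedge\sigma_n})]$ whenever $R\le z\le y\le n$.

We need two classical results. Bernstein's theorem \cite[Ch.~IV]{W41} states that a nonnegative function on $(R,\infty)$, whose forward differences of all orders and steps are nonnegative, is the restriction of an entire function, with nonnegative derivatives on $(R,\infty)$. Shanbhag's lemma \cite{Sha} (see also \cite{LR}) concerns nonnegative sequences $(v_k)_{k\ge0}$ and $(p_j)_{j\ge1}$ with $v\not\equiv0$ and $p_1>0$. It states that if $v_k=\sum_{j\ge1}p_jv_{k+j}$ for all $k$, then $v_k=v_0q^k$, where $q>0$ and $\sum_jp_jq^j=1$.

\begin{lem}\label{L:harm}
Let $H$ be harmonic on $[R,\infty)$. If (C) holds, then $H=c_0+c_1h$ on $(R,\infty)$ for some $c_0\in\R$ and $c_1\ge0$. If (C) fails, then $H$ is constant on $(R,\infty)$.
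\end{lem}
\begin{proof}
For $R\le z\le y$ we have $H(y)\ge H(z)\P_y(\tau_z<\sigma_n)$. Letting $n\to\infty$ shows that $H$ is nondecreasing. For every $\delta>0$, the function $H(\cdot+\delta)-H$ is therefore nonnegative, and it is harmonic by translation invariance. By induction, Bernstein's theorem applies to $H$.

Let $R<z<y<n$ and $\rho=\tau_z\wedge\sigma_n$. The compensation formula gives
\[
 H(y)\ge\E_y[\rho]\int_{|x|>n-z}H(z+|x|)\,\Pi(\dd x).
\]
As $H$ is monotone and $z$ is arbitrary, $\hat\A H$ is finite and continuous on $(R,\infty)$. Dynkin's formula gives $\E_y\int_0^\rho\hat\A H(\eta_s)\,\dd s=0$, and shrinking the interval $(z,n)$ we get $\hat\A H=0$.

Set $\beta_1=\kappa'(\omega_+)$ and $\beta_j=a\Ind_{\{j=2\}}+\int|x|^j\,\Pi(\dd x)/j!\in(0,\infty]$ for $j\ge2$. Taylor expansions with nonnegative terms give
\begin{equation}\label{series}
 \beta_1H'=\sum_{j\ge2}\beta_jH^{(j)}\quad\text{on }(R,\infty),\qquad
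 \kappa(\omega_+-q)=-\beta_1q+\sum_{j\ge2}\beta_jq^j\quad\text{for }q>0,
\end{equation}
with the convention $\infty\cdot0=0$. If $\beta_1=0$, then (C) holds with $\theta=0$, and $H''=0$, as required.

Suppose that $\beta_1>0$ and $H$ is not constant on $(R,\infty)$. Fix $y_0>R$ and let $v_k=H^{(k+1)}(y_0)$. Comparing coefficients in the first identity of \eqref{series} gives $\beta_1v_k=\sum_{j\ge1}\beta_{j+1}v_{k+j}$. In particular infinitely many $v_k$ are positive, so infinitely many of the moments $\beta_j$, and hence all of them, are finite. By Shanbhag's lemma, $H'$ is a multiple of $\e^{qy}$, where $q>0$ and $\kappa(\omega_+-q)=0$. Thus (C) holds and $q=\theta$.
\end{proof}

The following estimate says that the clock $A$ is uniformly small far to the right, even after conditioning on the exit position. It is a small perturbation estimate, of the kind used in \cite{MM} to represent nonnegative solutions of second order parabolic equations.

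\begin{lem}\label{L:small}
Let $R\le y\le n$ and $\rho=\tau_R\wedge\sigma_n$, and put $D_R=\e^{-\alpha R}/\kappa(\omega_++\alpha)$. For every Borel function $g\ge0$,
\[
 \E_y[A_\rho\,g(\eta_\rho)]\le D_R\,\E_y[g(\eta_\rho)].
\]
Consequently, if the right-hand side is finite, then $\E_y[g(\eta_\rho);A_\rho\le\delta]\ge(1-D_R/\delta)\,\E_y[g(\eta_\rho)]$ for every $\delta>0$.
\end{lem}
\begin{proof}
We may assume $R<n$. Let $W$ be the scale function of $\xi$. It vanishes on $(-\infty,0)$, and $\int_0^\infty\e^{-qx}W(x)\,\dd x=1/\kappa(\omega_++q)$ for $q>0$. By \cite[Theorems 8.1 and 8.7]{Kyp}, we have $\P_y(\tau_R<\sigma_x)=W(x-y)/W(x-R)$ for $x>R$, and the mean occupation measure of $\eta$ before $\rho$ has the density
\[
 G(y,x)=\frac{W(n-y)W(x-R)}{W(n-R)}-W(x-y)=W(x-R)\,\P_y(\sigma_x<\tau_R<\sigma_n),\qquad R<x<n.
\]
On the last event, $\eta$ visits $x$ before $\rho$, because it has no negative jumps. Writing $H_g(y)=\E_y[g(\eta_\rho)]$, we deduce from the strong Markov property that $G(y,x)H_g(x)\le W(x-R)H_g(y)$. Therefore
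\[
 \E_y[A_\rho\,g(\eta_\rho)]=\int_R^n\e^{-\alpha x}G(y,x)H_g(x)\,\dd x\le H_g(y)\int_R^\infty\e^{-\alpha x}W(x-R)\,\dd x=D_RH_g(y).
\]
The second assertion follows from Markov's inequality.
\end{proof}

Since $\eta$ does not drift to $+\infty$, we have $A_\infty=\infty$, and so $\hat S(t)<\infty$ a.s. We obtain $\gamma$ from the loss of expectation of the local martingale $h(\eta_{\hat S(t)})$, a quantity studied for general local martingales in \cite{ELY}. Under (C), define for $t\ge0$ and $n>\max(0,y)$
\[
 w(t,y)=h(y)-\E_y\bigl[h(\eta_{\hat S(t)})\bigr],\qquad
 \Gamma^n_y(\dd s)=\E_y\bigl[h(\eta_{\sigma_n});\,\sigma_n<\infty,\ A_{\sigma_n}\in\dd s\bigr].
\]

\begin{lem}\label{L:gamma}
Assume (C).
\begin{enumerate}[(i)]
\item The function $w$ is well defined and locally bounded, and $\Gamma_y^n([0,t])\to w(t,y)$ as $n\to\infty$. Moreover $w(t,y)=\Gamma_y([0,t])$ for a non-zero measure $\Gamma_y$ with no atom at $0$.
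\item The measure $\Gamma_y(\dd t)\,\dd y$ is the space-time measure of a global solution $\gamma$ which starts from $0$ and satisfies \eqref{ss}.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Optional stopping for the martingale $\e^{-\alpha\eta_s}-\kappa(\omega_++\alpha)A_s$ gives
\[
 \P_y\bigl(\tau_{-r}\le\hat S(t)\bigr)\le\e^{-\alpha r}\bigl(\e^{-\alpha y}+\kappa(\omega_++\alpha)t\bigr).
\]
Hence the expectation of $N=\sup_{s\le\hat S(t)}h(\eta_s)^-$ is locally bounded in $(t,y)$. By Fatou's lemma, $\E_y|h(\eta_\rho)|\le|h(y)|+2\E_y[N]$ for every stopping time $\rho\le\hat S(t)$. In particular $w$ is locally bounded. The martingale $h(\eta)$ stopped at $\rho=\sigma_n\wedge\hat S(t)$ is dominated by the integrable variable $h(n)+N+|h(\eta_\rho)|$. Therefore
\[
 \Gamma_y^n([0,t])=h(y)-\E_y\bigl[h(\eta_{\hat S(t)});\,\hat S(t)<\sigma_n\bigr]\longrightarrow w(t,y).
\]
So $w(\cdot,y)$ is nonnegative and nondecreasing. It vanishes at $0$, and it is right-continuous by Fatou's lemma. This defines $\Gamma_y$. By translation invariance,
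\begin{equation}\label{wscale}
 w(t,y)=\e^{\theta y}\,w(t\e^{\alpha y},0).
\end{equation}
Next take $0\le R<y$ and $g=(h-h(R))^+$. By optional stopping as above, $\E_y[g(\eta_{\tau_R\wedge\sigma_n})]=g(y)$. Lemma \ref{L:small} then gives $w(t,y)\ge(1-D_R/t)g(y)$, which is positive for $t>D_R$. In view of \eqref{wscale}, every $\Gamma_y$ is non-zero.

(ii) For nonnegative Borel functions $f$ on $\R^2$ and $g$ on $\R$, the substitution $t=A_s$ and time reversal of $\eta$ on $[0,s]$ (see \cite[Lemma 3.4]{Kyp}) give
\begin{equation}\label{dual}
 \int_0^\infty\dd t\int\dd y\,f(t,y)\,\E_y\bigl[g(\eta_{\hat S(t)})\bigr]=\int g(x)\,\e^{-\alpha x}\,Vf(0,x)\,\dd x.
\end{equation}
Let $0\le f\in\Ct(\R^2)$. The functions $f$ and $(\D f)^-$ are bounded with compact support, so their potentials under $V$ are finite. As in Lemma \ref{L:exist}, Dynkin's formula yields $V\D f=-f$. In particular $V|\D f|\le2V(\D f)^-$. Together with \eqref{dual} and the local boundedness of $\E_y|h(\eta_{\hat S(t)})|$, this shows that the integrals in
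\[
 \int_0^\infty\dd t\int\dd y\,\D f(t,y)\,\E_y\bigl[h(\eta_{\hat S(t)})\bigr]=-\int h(x)\,\e^{-\alpha x}f(0,x)\,\dd x
\]
converge absolutely, and that the identity holds. The same is true with $h(y)$ in place of $\E_y[h(\eta_{\hat S(t)})]$, because $\hat\A h=0$ and $\hat J_\varepsilon|h|$ is locally bounded. By subtraction, $\Ind_{\{t>0\}}w\,\dd t\,\dd y$ belongs to $\Nn_\infty$.

Its time derivative $\nu^\gamma=\Gamma_y(\dd t)\,\dd y$ also belongs to $\Nn_\infty$. Indeed, the bound $\Gamma_y([0,t])\le\int_t^{t+1}w(s,y)\,\dd s$ shows that $\nu^\gamma$ and $\nu^\gamma J_\varepsilon$ are Radon, and $\partial_t$ commutes with $\D$. By \eqref{wscale} and a change of variables, $\nu^\gamma$ is the space-time measure of the family
\[
 \ip{\gamma_t}{f}=\frac1{\alpha t}\int_{(0,\infty)}(s/t)^{-1-\omega_-/\alpha}\,f\bigl((s/t)^{1/\alpha}\bigr)\,\Gamma_0(\dd s),\qquad t>0.
\]
This family satisfies \eqref{ss} and is vaguely continuous on $t>0$. Put $\gamma_t=0$ for $t\le0$, and let $f\in\Ct(0,\infty)$. Since $\nu^\gamma\in\Nn_\infty$, the functions $\ip{\gamma_t}{f}$ and $\ip{\gamma_t}{\La f}$ are locally integrable on $\R$, and the second is the distributional derivative of the first. So \eqref{GF} holds for almost every $t>0$, and by continuity for every $t>0$.
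\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key} for $\alpha>0$]
Take $\gamma$ from Lemma \ref{L:gamma} if (C) holds, and $\gamma=0$ otherwise. Let $u$ be a regularisation, and set
\[
 \bar u(t,y)=\int_{-\infty}^t(t-s)\,u(s,y)\,\dd s,\qquad t\le t_0.
\]
This function is nonnegative, nondecreasing and convex in $t$, and vanishes for $t\le0$. It satisfies \eqref{mean} by Tonelli's theorem, and $\hat J_\varepsilon\bar u$ is locally bounded.

Fix $t<t+\delta<t_0$, and take $R$ so large that $D_R<\delta$. For $y\ge R$, let
\[
 H_n(y)=\E_y\bigl[\bar u(t,\eta_{\rho_n})\bigr],\qquad\rho_n=\tau_R\wedge\sigma_n.
\]
This is finite by the compensation formula, since $\E_y[\rho_n]<\infty$. By \eqref{mean} and monotonicity in time, $H_n\ge\bar u(t,\cdot)$. The strong Markov property then shows that $H_n$ is nondecreasing in $n$. In the other direction, \eqref{mean} and Lemma \ref{L:small} give
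\[
 \bar u(t+\delta,y)\ge\E_y\bigl[\bar u(t,\eta_{\rho_n});\,A_{\rho_n}\le\delta\bigr]\ge(1-D_R/\delta)\,H_n(y).
\]
Thus $H=\lim_nH_n$ is finite. It is harmonic, by the strong Markov property and monotone convergence, and
\begin{equation}\label{sandwich}
 \bar u(t,y)\le H(y)\le(1-D_R/\delta)^{-1}\,\bar u(t+\delta,y),\qquad y\ge R.
\end{equation}
We shall combine this with \eqref{mean} for $\rho=\sigma_n$, which reads
\begin{equation}\label{top}
 \bar u(t,y)=\E_y\bigl[\bar u(t-A_{\sigma_n},\eta_{\sigma_n});\,\sigma_n\le\hat S(t)\bigr],\qquad y\in\R.
\end{equation}

Suppose that (C) fails. By \eqref{sandwich} and Lemma \ref{L:harm}, $\bar u(t,\cdot)$ is bounded on $(R,\infty)$. Since $\P_y(\sigma_n\le\hat S(t))\to0$, we get $\bar u=0$ from \eqref{top}, and so $u=0$.

Suppose that (C) holds. Let $\underline c(t)$ and $\overline c(t)$ be the lower and upper limits of $\bar u(t,y)/h(y)$ as $y\to\infty$. By Lemma \ref{L:harm}, $H/h$ has a finite limit at infinity. So \eqref{sandwich} shows that $\overline c(t)<\infty$ and, on letting $R\to\infty$, that $\overline c(t)\le\underline c(t+\delta)$. The function $\overline c$ is convex, hence continuous, on $(-\infty,t_0)$. It follows that $\underline c=\overline c$; call this function $c$. By monotonicity in time, $\bar u(\cdot,y)/h(y)$ converges to $c$ uniformly on $(-\infty,t]$ for each $t<t_0$. From \eqref{top} and Lemma \ref{L:gamma}(i), we conclude that
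\[
 \bar u(t,y)=\lim_{n\to\infty}\int c(t-s)\,\Gamma_y^n(\dd s)=(c*\Gamma_y)(t).
\]
As $c$ is convex and vanishes on $(-\infty,0]$, its second derivative is a Radon measure $m$ on $[0,t_0)$. Differentiating twice in $t$ gives $u(t,y)\,\dd t=(m*\Gamma_y)(\dd t)$ for every $y$, as required.
\end{proof}

\section{Explosion of solutions}\label{s:expl}

It remains to consider the case where (M) fails. We fix any $\omega\in\dom\kappa$.

\begin{thm}\label{T:expl}
Suppose that $\min_{q\in\R}\kappa(q)>0$.
\begin{enumerate}[(i)]
\item If $\alpha<0$ or $d=\infty$, then for every $T>0$ the only solution on $[0,T)$ is zero.
\item If $\alpha>0$ and $d<\infty$, then a solution on $[0,T)$ is determined by its initial value, and the only global solution is zero. A solution on $[0,T)$ started from $\delta_1$ exists if and only if $T\le1/(\alpha d)$.
\end{enumerate}
\end{thm}

By Proposition \ref{P:min}, non-existence will follow if $V$ gives infinite mass to compact sets. As for the particle systems in \cite[\S5]{BW} and \cite{BS}, the cause is that particles travel to sizes where rates are high, multiply there, and come back. We first estimate the gain from multiplying.

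\begin{lem}\label{L:growth}
If $\min\kappa>0$, there are $\ell,c>0$ such that
\[
 \e^{\kappa(\omega)s}\,\P\Bigl(\sup_{r\le s}|\xi_r|\le\ell\Bigr)\ge c\,\e^{cs},\qquad s\ge0.
\]
\end{lem}
\begin{proof}
For $N\ge1$, define $\kappa_N$ by \eqref{kappa} with $(1-v)^q$ replaced by $(1-v)^q\Ind_{\{1-v\ge\e^{-N}\}}$. These functions are finite, smooth and convex on $\R$, and they increase to $\kappa$. For large $N$ they tend to $\infty$ at $\pm\infty$, so the sets $\{\kappa_N\le0\}$ are compact and decrease to the empty set. We may thus fix $N$ such that $\kappa_N$ attains a positive minimum, say at $q_0$.

Restrict $\P$ to the event that $\xi$ has no jump below $-N$ up to time $s$, and weight it by $\exp\bigl((q_0-\omega)\xi_s+(\kappa(\omega)-\kappa_N(q_0))s\bigr)$. We obtain the law $\P'$ of a L\'evy process with Laplace exponent $\kappa_N(q_0+\cdot)-\kappa_N(q_0)$, which is centred and has finite, positive variance. Hence
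\[
 \e^{\kappa(\omega)s}\,\P\Bigl(\sup_{r\le s}|\xi_r|\le\ell\Bigr)\ge\e^{\kappa_N(q_0)s-|q_0-\omega|\ell}\;\P'\Bigl(\sup_{r\le s}|\xi_r|\le\ell\Bigr).
\]
By the invariance principle, there is $p>0$ such that, for all large $\ell$, each of the two events $\{\sup_{r\le\ell^2}|\xi_r|\le\ell/2,\ \pm\xi_{\ell^2}\ge0\}$ has $\P'$-probability at least $p$. On successive time intervals of length $\ell^2$, we choose the sign opposite to that of the current position. This shows that the last probability in the display is at least $p^{1+s/\ell^2}$. It suffices to take $\ell$ large.
\end{proof}

The gain is doubly exponential in the logarithmic distance travelled, whereas the cost of the journey is only exponential.

\begin{lem}\label{L:inf}
If $\min\kappa>0$, there is $L>0$ such that $V\Ind_Q(0,0)=\infty$, where $Q=[0,L]\times[-L,L]$.
\end{lem}
\begin{proof}
We call $\alpha\xi$ the height; thus $I$ grows at rate $\e^{-\text{height}}$. Since $\xi_1$ takes both signs with positive probability, there are $s_0,p>0$ and $B\ge|\alpha|\ell$ such that each of the events
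\[
 \Bigl\{\sup_{r\le s_0}|\alpha\xi_r|\le B,\ \pm\alpha\xi_{s_0}\ge1\Bigr\}
\]
has probability at least $p$. We call the corresponding pieces of path up-steps and down-steps. For an integer $n>B$, consider the paths which successively
\begin{enumerate}[(1)]
\item make $n$ up-steps;
\item keep $\xi$ within distance $\ell$ of the point reached, for a duration $\e^n$;
\item make down-steps until one of them ends at a nonpositive height;
\item make one more down-step.
\end{enumerate}
The $k$-th step of stage (1) starts from height at least $k-1$. The steps of stage (3) start from positive heights which decrease by at least $1$ each time. Each of these two stages therefore adds at most $s_0\e^B\sum_{k\ge0}\e^{-k}$ to $I$. During stage (2) the height stays in $[n-B,(n+1)B]$, so $I$ increases by at most $\e^B$. During stage (4) the height stays in $[-2B,B]$.

Thus, throughout stage (4), $Z$ lies in a set $Q$ of the required form which does not depend on $n$. The total number of steps is at most $n+(n+1)B+2$. Since $\kappa(\omega)>0$, the Markov property and Lemma \ref{L:growth} give
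\[
 V\Ind_Q(0,0)\ge s_0\,p^{\,n+(n+1)B+2}\,c\,\exp(c\,\e^n).
\]
We let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:expl}]
Put $t_*(x)=0$ in case (i), and $t_*(x)=x^{-\alpha}/(\alpha d)$ in case (ii). We claim that if $t_*(x)<T$, then for some $s>0$ the process $Z$ started from $(0,\ln x)$ satisfies
\begin{equation}\label{reach}
 \P(Z_s\in O)>0,\qquad\text{where }O=\{(t,y):t+L\e^{-\alpha y}<T\}.
\end{equation}

Suppose first that $\alpha<0$. Since $\Pi\ne0$, we can split off from $\xi$ an independent non-zero compound Poisson process with negative jumps. Hence, for all small $s$ and all $M$, the event $\{\sup_{r\le s}\xi_r\le1,\ \xi_s\le-M\}$ has positive probability. On this event $I_s\le s\e^{|\alpha|}$, and \eqref{reach} follows on taking $s$ small and $M$ large.

Suppose next that $\alpha>0$. Choose $0<d'<d$ and $\delta>0$ with $x^{-\alpha}\e^{\alpha\delta}/(\alpha d')<T$, and then $\omega'$ with $\kappa'(\omega')>d'$. Under the Esscher transform corresponding to $\omega'$, the process $\xi_r-d'r$ is spectrally negative with positive mean. It therefore stays above $-\delta$ for ever with positive probability \cite[Theorem 8.1]{Kyp}. The two laws are equivalent on finite time intervals, so $\P(\xi_r\ge d'r-\delta\text{ for all }r\le s)>0$ for every $s$. On this event $I_s\le\e^{\alpha\delta}/(\alpha d')$, and \eqref{reach} follows on taking $s$ large.

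By Lemma \ref{L:inf} and scaling, $V\Ind_{\Psi_{t,y}(Q)}(t,y)=\infty$ for all $(t,y)$. Choose a compact set $O'\subset O$ with $\P(Z_s\in O')>0$. The union $Q'$ of the sets $\Psi_{t,y}(Q)$, $(t,y)\in O'$, is a compact subset of $E_T$, and $V\Ind_{Q'}(0,\ln x)=\infty$ by the Markov property at time $s$.

Now let $(\mu_t)$ be a solution on $[0,T)$. By Proposition \ref{P:min}, $\nu_0V$ is Radon on $E_T$. Exhausting $E_T$ by a sequence of compact sets, we deduce that $\mu_0\{t_*<T\}=0$. The same argument applies to the solution shifted in time, so
\begin{equation}\label{support}
 \mu_t\{x:t_*(x)<T-t\}=0,\qquad0\le t<T.
\end{equation}
This proves (i). Together with Lemma \ref{L:exist}, it also proves all of (ii) except uniqueness.

In case (ii), $(\mu_0P_t)$ is a solution on $[0,T)$, by \eqref{support} and Lemmas \ref{L:mix}(ii) and \ref{L:exist}. By Proposition \ref{P:min}, $\mu_t-\mu_0P_t$ is then a solution started from $0$. Let $\nu$ be its space-time measure, and fix $t_0<T$. By \eqref{support}, the restriction of $\nu$ to $\{t\le t_0\}$ is carried by $\{y\le M\}$ for some $M$. Let $\chi$ and $\vartheta$ be smooth, nonnegative and nonincreasing on $\R$, with $\chi=0$ near $+\infty$ and $\vartheta=0$ on $[t_0,\infty)$. For $\lambda>\kappa(\omega)\e^{\alpha M}$, set
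\[
 f(t,y)=\vartheta(t)\,\e^{-\lambda t}\,\chi(\e^{-\alpha y}+\alpha d\,t).
\]
Here $\A g=d\,g'+\int(g(\cdot+z)-g)\,\Pi(\dd z)$, and $f$ is nondecreasing in $y$, so $\D f\le-\lambda\e^{-\alpha y}f$. Because the jumps are negative, $f$ can be cut off for $t<-1$ and for $y>M+1$ without changing $f$ or $\D f$ on the support of $\nu$. Thus \eqref{ST} applies, and gives $\ip{\nu}{(\lambda\e^{-\alpha y}-\kappa(\omega))f}\le0$. By the choice of $\lambda$, we get $\ip{\nu}{f}=0$. Since $\chi$, $\vartheta$ and $t_0$ are arbitrary, $\nu=0$, that is, $\mu_t=\mu_0P_t$.
\end{proof}

\end{document}
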